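\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Kbar}{\overline K}
\newcommand{\hhat}{{\widehat h}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ii}{{\mathbf i}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Differences of iterates]{Greatest common divisors of differences of iterates of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hsia and Tucker showed that, for independent polynomials $f,g$ and a fixed target $c$, the polynomials $\gcd(f^{\circ n}-c,g^{\circ n}-c)$ have finitely many roots altogether. We prove a theorem of this kind in which the target is itself an iterate. If $f_1,f_2,f_3\in\Qbar[x]$ are distinct monic polynomials of the same degree $d\ge2$, none postcritically finite, then the polynomials
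\[\gcd(f_1^{\circ n}-f_3^{\circ n},\,f_2^{\circ n}-f_3^{\circ n}),\qquad n\ge1,\]
have finitely many roots altogether. The usual height argument gives nothing here. We replace it by an exponential lower bound for Galois orbits, obtained from Runge's method.
\end{abstract}

\maketitle

Ailon and Rudnick \cite{AR}, prompted by a theorem of Bugeaud, Corvaja and Zannier \cite{BCZ} for integers, showed that $\gcd(a^n-1,b^n-1)$ divides a fixed polynomial whenever $a,b\in\C[x]$ are nonconstant and multiplicatively independent. Their argument also works for rational functions. After division by $c^n$, it therefore shows that the polynomials $\gcd(a^n-c^n,b^n-c^n)$ have finitely many roots altogether when $a/c$ and $b/c$ are nonconstant and multiplicatively independent.

Write $f^{\circ n}$ for the $n$-th iterate of $f$. Hsia and Tucker \cite{HT} found the compositional counterpart of the first statement. If $f$ and $g$ are compositionally independent polynomials of degree greater than one, and $c$ is an iterate of neither, then only finitely many $\lambda$ satisfy $f^{\circ m}(\lambda)=g^{\circ n}(\lambda)=c(\lambda)$ for some $m,n\ge1$. There are now versions for rational functions \cite{NZ,YZ} and for families \cite{GS}. For maps of degree greater than one, the starting point is that the target does not grow with $n$. This forces the canonical heights of the solutions to tend to zero, so that equidistribution applies.

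This paper concerns the counterpart of the second statement. Under composition one cannot divide by the target, and the equation $f^{\circ n}(\lambda)=g^{\circ n}(\lambda)$ does not make the height of $\lambda$ small. Even boundedness of the height for equations of this shape is the subject of a conjecture of DeMarco, Ghioca, Krieger, Nguyen, Tucker and Ye \cite{DGKNTY}. We work with the following class of polynomials.

\begin{definition}
A {\em monic system} is a tuple $f_1,\dots,f_s\in\Qbar[x]$ of distinct monic polynomials of the same degree $d\ge2$, none of which is postcritically finite. That is, each $f_i$ has a critical point with infinite forward orbit.
\end{definition}

\begin{theorem}\label{three}
Let $f_1,f_2,f_3$ be a monic system. Then only finitely many $\lambda\in\C$ satisfy
\[(x-\lambda)\mid\gcd\bigl(f_1^{\circ n}(x)-f_3^{\circ n}(x),\,f_2^{\circ n}(x)-f_3^{\circ n}(x)\bigr)\]
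for some positive integer $n$.
\end{theorem}

Two polynomials impose only one equation on $\lambda$, so three is the first case in which finiteness can be expected. With one more polynomial, the exponents may vary independently.

\begin{theorem}\label{four}
Let $f_1,\dots,f_4$ be a monic system. Then only finitely many $\lambda\in\C$ satisfy
$f_1^{\circ n_1}(\lambda)=\dots=f_4^{\circ n_4}(\lambda)$
for some positive integers $n_1,\dots,n_4$.
\end{theorem}

Both theorems follow from a result in which each orbit has its own starting point.

\begin{definition}
Let $a,b$ be nonconstant polynomials. The pairs $(f,a)$ and $(g,b)$ are {\em related} if the plane curve parametrized by $(a(x),b(x))$ is preperiodic under $(X,Y)\mapsto(f(X),g(Y))$.
\end{definition}

\begin{theorem}\label{marked}
Let $f_1,\dots,f_s$ be a monic system with $s\ge3$. Let $a_1,\dots,a_s\in\Qbar[x]$ be nonconstant, with no two of the pairs $(f_i,a_i)$ related, and let $\rho_i$ be the ratio of the leading coefficients of $a_i$ and $a_1$. If $s\le4$ and all the $a_i$ have the same degree, assume that $\rho_2,\dots,\rho_s$ are multiplicatively dependent. Then only finitely many $\lambda\in\C$ satisfy
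\begin{equation}\label{collide}
f_1^{\circ n}(a_1(\lambda))=\dots=f_s^{\circ n}(a_s(\lambda))
\end{equation}
for some $n$ for which \eqref{collide} does not hold identically.
\end{theorem}

To reach a conclusion of the same form as that of Ailon and Rudnick, we must also control multiplicities. As in \cite{HT}, a point $\beta$ is in a \emph{ramified cycle} of $f$ if $f^{\circ r}(\beta)=\beta$ and $(f^{\circ r})'(\beta)=0$ for some $r\ge1$.

\begin{theorem}\label{divides}
Let $f_1,f_2,f_3$ be a monic system, and suppose that no point of $\C$ is in a ramified cycle of all three. Then there is a nonzero $q\in\C[x]$ such that
$\gcd(f_1^{\circ n}-f_3^{\circ n},f_2^{\circ n}-f_3^{\circ n})\mid q$ for all $n\ge1$.
\end{theorem}

The principle behind these results is that orbits of low degree cannot collide late. Its simplest form is the following bound, which plays the part that isogeny estimates play for elliptic curves. Here $h$ is the Weil height and $\hhat_i$ is the canonical height of $f_i$.

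\begin{theorem}\label{degree}
Let $f_1,\dots,f_s$ be a monic system over a number field $K$, with $s\ge3$. There is a constant $C$ such that, for all $n\geq1$ and all $x_1,\dots,x_s\in\Kbar$ with $f_1^{\circ n}(x_1)=\dots=f_s^{\circ n}(x_s)$,
\[d^n\,\hhat_1(x_1)\le C\Bigl([K(x_1,\dots,x_s):K]\,\bigl(1+h(x_1)\bigr)\Bigr)^{\frac{s+1}{s-2}}.\]
\end{theorem}

\begin{remark}
(1) The closest earlier work that we know is that of Boxall, Jones and Schmidt \cite{BJS} and of Schmidt \cite{Schmidt}. They use B\"ottcher coordinates to study the grand orbit of one fixed point, and \cite{BJS} raises the possibility of applying the Pila--Zannier strategy \cite{PZ} in dynamics. Galois orbits are bounded from below there, and in a special case in \cite{DGKNTY}, with the help of a suitable finite place. Theorem~\ref{degree} needs no such place. The Zilber--Pink theorems of Ghioca and Nguyen \cite{GN} concern periodic subvarieties and proceed through points of small height.

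(2) We expect Theorem~\ref{three} to hold for nonmonic and for postcritically finite polynomials, apart from obvious exceptions, but we have not proved this. Section~\ref{further} explains where the hypotheses enter.
\end{remark}

The paper is arranged as follows. Section~\ref{prelim} fixes notation and collects results from the literature.

Section~\ref{runge} contains the proof of Theorem~\ref{degree}. Stopping a collision $k$ steps early gives a point of large height on the curve $f_1^{\circ k}(y_1)=\dots=f_s^{\circ k}(y_s)$. The branches of this curve at infinity are indexed by $(s-1)$-tuples of $d^k$-th roots of unity, so for $s\ge3$ they fall into exponentially many Galois orbits. Proposition~\ref{main} shows that a point of large height cannot concentrate near a small proportion of the branches. This is Runge's method in the spirit of Bombieri \cite{Bombieri}, made uniform in $k$. Similar height bounds have been used for modular curves by Bilu and Parent \cite{BiluParent} and by Daw and Orr \cite{DO}.

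Theorems~\ref{three}, \ref{four} and~\ref{marked} are proved in Section~\ref{count}. We show that a solution of \eqref{collide} whose height is not small would have to concentrate in just this way. At archimedean places this rests on the determinant method of Bombieri and Pila \cite{BP} and on a functional transcendence statement, Lemma~\ref{independent}. We then conclude with the dynamical Bogomolov theorem. Section~\ref{mult} proves Theorem~\ref{divides}, and Section~\ref{further} lists some open problems.

\section{Preliminaries}\label{prelim}

Fix a monic system $f_1,\dots,f_s$ over a number field $K$. For a place $v$ of $K$, let $|\cdot|_v$ be the absolute value on $\C_v$ that extends a standard one on $\Q$, and put $n_v=[K_v:\Q_v]/[K:\Q]$. If $F/K$ is finite and $\alpha\in F$, then
\begin{equation}\label{height}
h(\alpha)=\frac1{[F:K]}\sum_v n_v\sum_{\sigma:F\to\C_v}\log^+|\sigma\alpha|_v,
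\end{equation}
where $\sigma$ runs over the $K$-embeddings. We call such a $\sigma$ an \emph{embedding at $v$}. For a polynomial $Q$ over $K$, let $|Q|_v$ be the largest absolute value of a coefficient, and put $h(Q)=\sum_vn_v\log|Q|_v$.

Let $S_0$ consist of the archimedean places, the places dividing $d$, and those at which some $f_i$ has a nonintegral coefficient. We write $O_v(X)$ for a quantity bounded by $C_vX$, where $C_v$ depends only on $v$ and the system, and $C_v=0$ for $v\notin S_0$. The Green functions
\[G_{i,v}(x)=\lim_{n\to\infty}d^{-n}\log^+|f_i^{\circ n}(x)|_v\]
satisfy $G_{i,v}\circ f_i=d\,G_{i,v}$ and $G_{i,v}=\log^+|\cdot|_v+O_v(1)$. Putting $G_{i,v}$ in place of $\log^+|\cdot|_v$ in \eqref{height} gives $\hhat_i$. Thus $\hhat_i=h+O(1)$ and $\hhat_i\circ f_i=d\,\hhat_i$.

The B\"ottcher coordinate of $f_i$ is the unique series $\phi_i\in x+K[[1/x]]$ with $\phi_i\circ f_i=\phi_i^d$. Let $\psi_i\in x+K[[1/x]]$ be its compositional inverse. At every place both series converge near infinity, and there $G_{i,v}=\log|\phi_i|_v$. For $v\notin S_0$ they have $v$-integral coefficients. See \cite{FG} for these facts.

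\begin{proposition}\label{known}
The following statements hold.
\begin{enumerate}
\item[(a)] {\rm(Ghioca, Nguyen and Ye \cite[Theorem 1.1]{GNY}.)} If an irreducible plane curve over $\Qbar$ contains infinitely many points $(x_m,y_m)$ with $\hhat_i(x_m)+\hhat_j(y_m)\to0$, then it is preperiodic under $(f_i,f_j)$.
\item[(b)] {\rm(Ghioca, Tucker and Zieve \cite{GTZ}.)} If a forward orbit of $f_i$ and a forward orbit of $f_j$ have infinite intersection, then $f_i$ and $f_j$ have a common iterate.
\item[(c)] {\rm(Zieve and M\"uller \cite{ZM}.)} If $f_i^{\circ k}=A\circ B$ with $A,B\in\C[x]$, then $A=f_i^{\circ j}\circ A_0$ for some $j\ge0$ and some $A_0$ of degree at most $d^{\log_2(d+2)}$.
\item[(d)] {\rm(Siegel's lemma \cite[2.9.4 and 2.9.8]{BG}.)} Suppose that a Galois-stable set of at most $m/2$ linear forms in $m$ variables over $\Kbar$ is given, each of height at most $H$. Then the forms have a common zero in $K^m\setminus\{0\}$ of height at most $H+\log m+C_K$.
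\end{enumerate}
\end{proposition}

Parts (a) and (c) require that the polynomials not be conjugate to a power map or to plus or minus a Chebyshev polynomial. This holds for us, since those maps are postcritically finite.

\begin{lemma}\label{related}
Let $i\ne j$.
\begin{enumerate}
\item[(a)] The polynomials $f_i$ and $f_j$ have no common iterate, and $(f_i,f_i^{\circ e})$ and $(f_j,f_j^{\circ e'})$ are not related for any $e,e'\ge0$.
\item[(b)] If $a,b$ are nonconstant polynomials and $\phi_j\circ b=\rho\cdot\phi_i\circ a$ for a constant $\rho$, then $(f_i,a)$ and $(f_j,b)$ are related.
\end{enumerate}
\end{lemma}

\begin{proof}
If either assertion of (a) failed, then $f_i$ and $f_j$ would have the same preperiodic points. They would then have the same complex Julia set and the same Green function. Hence $\phi_i=\phi_j$, and so $f_i=f_j$.

For (b), write $\psi_i(w)=w+c_i+\sum_{m\ge1}\beta_{i,m}w^{-m}$, and likewise for $\psi_j$. Put $N=d^n$ and $w=(\phi_i\circ a)^N$. Then $f_i^{\circ n}\circ a=\psi_i(w)$ and $f_j^{\circ n}\circ b=\psi_j(\rho^Nw)$. So the polynomial
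\[(f_j^{\circ n}\circ b-c_j)-\rho^N(f_i^{\circ n}\circ a-c_i)\]
vanishes at infinity, and is therefore zero. Comparing coefficients gives $\beta_{j,m}=\rho^{(m+1)N}\beta_{i,m}$ for all $m$ and $n$. Some $\beta_{i,m}$ is nonzero, since $f_i$ is not conjugate to $x^d$. Thus $\rho$ is a root of unity, and the images of the curve $(a(x),b(x))$ run through finitely many lines.
\end{proof}

\section{Proof of Theorem \ref{degree}}\label{runge}

We begin with the zero estimate. Let $t$ be a variable, and let $T_{i,k}$ be the set of roots of $f_i^{\circ k}(x)-t$ in an algebraic closure of $\C(t)$.

\begin{proposition}\label{grid}
There is an integer $k_0$ such that, for $k\ge k_0$, no nonzero $Q\in\C[X_1,\dots,X_s]$ of degree less than $d^{k-k_0}$ in each variable vanishes at a point of $T_{1,k}\times\dots\times T_{s,k}$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the absolute Galois group of $\C(t)$. Let $\Gamma_i$ be the normal subgroup acting trivially on $T_{j,k}$ for all $j\ne i$ and all $k$. An infinite critical orbit of $f_i$ meets the critical orbits of the other $f_j$ in a finite set, by Proposition~\ref{known}(b) and Lemma~\ref{related}(a). So for some $l$ there is a critical value of $f_i^{\circ l}$ that is not a critical value of any iterate of any other $f_j$. The inertia groups above this value lie in $\Gamma_i$. Hence $\Gamma_i$ acts nontrivially on $T_{i,l}$.

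Let $k\ge l$, and let $b$ be the number of orbits of $\Gamma_i$ on $T_{i,k}$. These orbits form a system of blocks for the transitive group $\Gamma$. By L\"uroth's theorem, they give a polynomial decomposition $f_i^{\circ k}=A\circ B$ with $\deg A=b$. A generator $\gamma$ of inertia at $t=\infty$ acts on each $T_{i,k}$ as a single cycle, so the blocks are the orbits of $\gamma^b$. If $d^l$ divided $b$, each block would lie over a single point of $T_{i,l}$, and $\Gamma_i$ would act trivially on $T_{i,l}$. Thus $d^l\nmid b$, and Proposition~\ref{known}(c) bounds $b$ independently of $k$.

So, for a suitable $k_0$, every orbit of $\Gamma_i$ on $T_{i,k}$ has at least $d^{k-k_0}$ elements. Since $\Gamma_i$ moves only the $i$-th coordinate, every $\Gamma$-orbit in $\prod_iT_{i,k}$ contains a product of $s$ sets of at least this size. If $Q$ vanishes at one point, then it vanishes on such a product, and so $Q=0$.
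\end{proof}

Let $M=d^k$, let $F/K$ be finite, and let $y\in F^s$ satisfy
\begin{equation}\label{Yk}
f_1^{\circ k}(y_1)=\dots=f_s^{\circ k}(y_s)=\alpha.
\end{equation}
For an embedding $\sigma$ at $v$, put $g_\sigma=M^{-1}\log^+|\sigma\alpha|_v$. Comparison with the Green functions gives
\begin{equation}\label{size}
\log^+|\sigma y_i|_v=g_\sigma+O_v(1).
\end{equation}
We fix constants $b_v$, equal to $0$ for $v\notin S_0$ and sufficiently large for $v\in S_0$. We call $\sigma$ \emph{large} if $g_\sigma>b_v$.

For large $\sigma$ the numbers $w_i=\phi_i(\sigma y_i)$ are defined, and $w_i^M=\phi_i(\sigma\alpha)$. Hence $\log|(w_i/w_1)^M-1|_v\le-Mg_\sigma+O_v(1)$. We extract an $M$-th root by the binomial series, using $|1/M|_v\le M$. This shows that there is a unique $M$-th root of unity $\zeta_i\in\C_v$ with
\begin{equation}\label{zeta}
|w_i/w_1-\zeta_i|_v\le e^{-Mg_\sigma/2}.
\end{equation}
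Write $\zeta_i=\omega^{m_i}$, where $\omega$ is a primitive $M$-th root of unity. The \emph{type} of $\sigma$ is the orbit of $(m_2,\dots,m_s)$ in $(\Z/M)^{s-1}$ under multiplication by $(\Z/M)^\times$. It has at most $M$ elements. It does not depend on $\omega$, and it depends on $\sigma$ only through the place of $F$ that $\sigma$ induces.

\begin{proposition}\label{main}
There are positive constants $k_1,\kappa,C$, depending only on $K$ and the system, with the following property. Let $k\ge k_1$, let $y$ satisfy \eqref{Yk}, and let $\cZ\subset(\Z/M)^{s-1}$ be a union of orbits with $\#\cZ\le\kappa M^{s-1}$. Suppose that the large embeddings with type in $\cZ$ contribute at least half of the sum \eqref{height} for $h(\alpha)$. Then
\[h(\alpha)\le CM\qquad\text{or}\qquad[K(y):K]\,h(\alpha)\le CM^{s+1}.\]
\end{proposition}

\begin{proof}
Choose an integer $k_1\ge k_0$ with $d^{k_1}\ge6s$. Put $T=d^{k-k_1}$ and $\kappa=d^{-k_1(s-1)}/(6s)$.

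We look for a polynomial $Q\in K[X_1,\dots,X_s]$ of degree less than $T$ in each variable. For every tuple $\zeta$ of roots of unity with exponents in $\cZ$, we require
\[E_\zeta(w):=Q\bigl(\psi_1(w),\psi_2(\zeta_2w),\dots,\psi_s(\zeta_sw)\bigr)=O(w^{-2sT})\quad\text{as }w\to\infty.\]
This asks that the coefficients of $w^j$ vanish for $-2sT<j\le sT$. It is a Galois-stable system of at most $3sT\,\#\cZ\le T^s/2$ linear equations in $T^s$ unknowns. By Cauchy's estimates at $S_0$ and integrality elsewhere, each equation has height $O(T)$. Siegel's lemma gives a nonzero solution with $h(Q)=O(T)$.

By \eqref{size}, every embedding satisfies
\begin{equation}\label{trivial}
\log|Q(\sigma y)|_v\le\log|Q|_v+sTg_\sigma+O_v(T).
\end{equation}
Now let $\sigma$ be large with type in $\cZ$, and let $\zeta$ be given by \eqref{zeta}. The maximum principle for $w^{2sT}E_\zeta(w)$ near infinity gives
\[\log|E_\zeta(w_1)|_v\le\log|Q|_v-2sTg_\sigma+O_v(T).\]
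Since $\sigma y_i=\psi_i(w_i)$, inequality \eqref{zeta} gives
\[\log|Q(\sigma y)-E_\zeta(w_1)|_v\le\log|Q|_v+(sT-M/2)g_\sigma+O_v(T).\]
As $M\ge6sT$, we obtain for these embeddings
\begin{equation}\label{small}
\log|Q(\sigma y)|_v\le\log|Q|_v-2sTg_\sigma+O_v(T).
\end{equation}
If $Q(y)\ne0$, then \eqref{trivial}, \eqref{small} and the product formula give
\[0\le h(Q)-\frac{sT}{2}\cdot\frac{h(\alpha)}M+O(T),\]
and so $h(\alpha)=O(M)$.

Suppose instead that $Q(y)=0$. The ring $K[t,X_1,\dots,X_s]/(f_i^{\circ k}(X_i)-t)_i$ is a free $K[t]$-module of rank $M^s$. Let $R(t)$ be the determinant of multiplication by $Q$ on it. Then $R$ is the product of the values of $Q$ on $\prod_iT_{i,k}$. So $R\ne0$ by Proposition~\ref{grid}, and $\deg R\le sM^s$. Applying the estimate \eqref{trivial} over the points with $|t|_v\le1$ gives
\[\log|R|_v\le M^s\bigl(\log|Q|_v+O_v(T)\bigr),\]
whence $h(R)=O(M^{s+1})$.

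The order of $R$ at $\alpha$ is at least the corank of multiplication by $Q$ at $t=\alpha$. This corank is at least $[K(y):K(\alpha)]$, because $Q$ vanishes at all conjugates of $y$. The sum of the heights of the roots of $R$, counted with multiplicity, is at most $h(R)+\log(\deg R+1)$. Therefore $[K(y):K]\,h(\alpha)=O(M^{s+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Let $F=K(x_1,\dots,x_s)$ and $B=[F:K](1+h(x_1))$. Let $r$ be the number of places of $F$ that lie over $S_0$ or at which $|x_1|>1$. Each finite place of the second kind contributes at least $(\log2)/[F:\Q]$ to $h(x_1)$, so $r\ll B$. Take the least $k\ge k_1$ for which $r\le\kappa M^{s-2}$. Then $M\ll B^{1/(s-2)}$. If $n<k$, then $d^n\hhat_1(x_1)\ll MB$, which suffices.

Otherwise put $y_i=f_i^{\circ(n-k)}(x_i)$, and let $\cZ$ be the union of the types of all large embeddings. Each large embedding induces one of the $r$ places above, so $\#\cZ\le rM\le\kappa M^{s-1}$. The remaining embeddings contribute $O(M)$ to $h(\alpha)$. Thus either $h(\alpha)=O(M)$ or Proposition~\ref{main} applies. In every case $d^n\hhat_1(x_1)=h(\alpha)+O(1)\ll M^{s+1}$.
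\end{proof}

\section{Proof of Theorem \ref{marked}}\label{count}

Throughout this section the hypotheses of Theorem~\ref{marked} hold, and $K$ contains the coefficients of the $a_i$.

\subsection{Results from complex analysis}

Fix an archimedean place $v$, and put $G_i=G_{i,v}\circ a_i$. This function is continuous and subharmonic on $\C$. It is harmonic on $\Omega_i=\{G_i>0\}$, which is connected by the maximum principle. Let $\Omega=\Omega_1\cap\Omega_2\cap\Omega_3$.

We use two further theorems. The measure of maximal entropy of a polynomial has dimension at most one \cite{Prz}. By Zdunik's theorem \cite{Zdunik}, it is singular to Hausdorff measure in that dimension unless the polynomial is postcritically finite. Hence \emph{the Laplacian of $G_i$ is carried by a set of length zero}.

The second theorem is due to Shiffman \cite{Shiffman} (see also \cite{Alexander}). Let $B\subset\C^2$ be a ball centered on $\R^2$, and let $V$ be a closed analytic subset of $B\setminus\R^2$, of pure dimension one and invariant under complex conjugation. Then the closure of $V$ in $B$ is an analytic curve.

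\begin{lemma}\label{independent}
Let $L_1,L_2,L_3$ be holomorphic functions on a disc in $\Omega$, with $\re L_i=G_i$.
\begin{enumerate}
\item[(a)] No two of $G_1,G_2,G_3$ agree on the whole disc.
\item[(b)] If $G_1=G_2=G_3$ on an arc in the disc, then $L_1-L_3$ and $L_2-L_3$ are algebraically independent over $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $G_1=G_2$ on the disc. Then they agree on a component of $\Omega_1\cap\Omega_2$, and both vanish on its boundary. This component is therefore all of $\Omega_1$. So $(\phi_2\circ a_2)/(\phi_1\circ a_1)$ has modulus one near infinity and is constant, contrary to Lemma~\ref{related}(b).

(b) We first note that the following situation is impossible.
\begin{itemize}
\item[$(*)$] There are nonconstant holomorphic functions $x(\tau)$ and $L(\tau)$ on a disc $\Delta$ such that $G_i\circ x=\re L$ on a component $P\ne\Delta$ of $\{\re L>0\}$.
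\end{itemize}
Indeed, $\partial P\cap\Delta$ would contain a point with $x'L'\ne0$. Near that point, $G_i\circ x-\max(\re L,0)$ is nonnegative and continuous. It vanishes where $\re L\ge0$ and is subharmonic elsewhere, so it is subharmonic. The Laplacian of $G_i$ would then dominate a multiple of length on an arc, contrary to Zdunik's theorem.

Suppose now that $z=(L_1-L_3,L_2-L_3)$ takes its values in an irreducible algebraic curve $\cA$. Neither coordinate of $z$ is constant, by (a). Let $U$ be the component of $\Omega$ containing the disc. We will show that \emph{all three $G_i$ vanish on $\partial U$}. This implies that $U=\Omega_i$ for each $i$, so that each $G_i$ is a multiple of the Green function of $U$ with pole at infinity. Since the $G_i$ agree on an arc in $U$, they are then equal, contradicting (a).

\smallskip\noindent{\bf Case I.} Suppose that $\cA$ is a line. It contains infinitely many points of $\ii\R^2$, where $\ii=\sqrt{-1}$. Hence $\sum c_iG_i=0$ on $U$, for real $c_i$ that are not all zero and have sum zero. By (a), no $c_i$ is zero. So if two of the $G_i$ vanish at a point of $\partial U$, then all three do.

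If just one vanishes there, say $G_1$, take a disc $D$ around the point on which $G_2,G_3>0$. On $U\cap D$ the function $G_1$ agrees with $\re L$, for some $L$ holomorphic on $D$. Each component of $U\cap D$ is a component of $\{\re L>0\}$. This is situation $(*)$.

\smallskip\noindent{\bf Case II.} Suppose that $\cA$ is not a line. Continuation around a loop in $U$ changes $z$ by a translation that preserves $\cA$, and such a translation is trivial. So $z$ is single-valued on $U$. The situation is symmetric in the three indices.

It suffices to show that there is no disc $D$ meeting $\partial U$ such that $G_3>0$ on $D$, $G_1=0$ on $D\cap\partial U$, and either
\[\text{(i)}\ \ G_2>0\text{ on }D,\qquad\text{or}\qquad\text{(ii)}\ \ G_2=0\text{ on }D\cap\partial U.\]
Indeed, excluding (i) removes the boundary points at which exactly one $G_i$ vanishes. Excluding (ii) then removes those at which exactly two vanish.

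Given such a disc, let $U'$ be a component of $U\cap D$. Choose $L_3$ holomorphic on $D$ with real part $G_3$, and define $(L_1,L_2)=z+(L_3,L_3)$ on $U'$.

The graph of $(L_1,L_2)$ has a limit point $(x_0,\ell^0)\in(D\cap\partial U')\times\C^2$. If not, then for a general linear form $\xi$ the function $1/\xi(z)$ would tend to zero at $D\cap\partial U'$. By Rad\'o's theorem its extension by zero would be holomorphic near any point $q$ of that set. A punctured neighborhood of $q$ would then lie in $U'$. This is impossible, since $G_1$ would be positive and harmonic there with limit $0$ at $q$.

We claim that near $(x_0,\ell^0)$ the graph is contained in an analytic curve. Its points $(x,\ell_1,\ell_2)$ satisfy
\begin{equation}\label{onA}
(\ell_1-L_3(x),\ \ell_2-L_3(x))\in\cA.
\end{equation}
In case (i), $L_2$ extends holomorphically to $D$, and \eqref{onA} together with $\ell_2=L_2(x)$ defines a curve.

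In case (ii), we have $\ell^0\in\ii\R^2$. For each $\ell$, the solutions $x$ of \eqref{onA} are isolated, as $\cA$ contains no line. Choose a disc $D_0\Subset D$ around $x_0$ and a ball $B$ centered at $\ell^0$ such that \eqref{onA} has no solution in $\partial D_0\times\overline B$. The map
\[(L_1,L_2):\{x\in U'\cap D_0:(L_1,L_2)(x)\in B\}\longrightarrow B\setminus\ii\R^2\]
is proper, because $G_1$ and $G_2$ both vanish on $D\cap\partial U'$. Its image is therefore an analytic curve in $B\setminus\ii\R^2$. Applying Shiffman's theorem to the union of the image and its reflection in $\ii\R^2$, we see that the image lies in an analytic curve $V\subset B$. The conditions \eqref{onA} and $\ell\in V$ define the required curve.

Finally, parametrize a branch of this curve at $(x_0,\ell^0)$ that meets the graph, by $\tau\mapsto(x(\tau),\ell(\tau))$ on a small disc. The set of $\tau$ that map into the graph is open. It is also closed in $\{\re\ell_1(\tau)>0\}$, because $G_1=0$ on $D\cap\partial U'$. So it contains a component of $\{\re\ell_1>0\}$. Since $\re\ell_1(0)=0$, we are again in situation $(*)$.
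\end{proof}

The next lemma is the theorem of Bombieri and Pila \cite{BP} with an error term. Much more general results are due to Habegger \cite{Habegger}. We include the short proof.

\begin{lemma}\label{BPlemma}
Let $\theta:[0,1]\to\R^2$ be real analytic, with image contained in no algebraic curve, and let $c,\eta>0$. Then $O(N^\eta)$ points of $N^{-1}\Z^2$ lie within $e^{-cN}$ of the image.
\end{lemma}

\begin{proof}
Attach to each such point a parameter in $[0,1]$ that realizes the approximation. Choose $D$ with $4/(D+3)<\eta$, and put $E=\binom{D+2}2$. Take $E$ of the points whose parameters lie in an interval of length $\ell$, and evaluate at them the monomials of degree at most $D$. The resulting determinant lies in $N^{-DE}\Z$ and is $O(\ell^{E(E-1)/2}+e^{-cN})$. So it vanishes when $\ell=N^{-\eta}$ and $N$ is large. Hence all the points belonging to such an interval lie on one curve $\Psi=0$, where $\Psi$ is real, of degree at most $D$ and of norm one.

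No function $\Psi\circ\theta$ vanishes identically. By compactness, there are $m$ and $c'>0$, independent of $\Psi$, such that on every interval of length at most $c'$ some derivative of $\Psi\circ\theta$ of order at most $m$ has absolute value at least $c'$ throughout. Our parameters are $\gg1/N$ apart, and $\Psi\circ\theta=O(e^{-cN})$ at each of them. Taking divided differences, we see that each interval of length $N^{-\eta}$ contains at most $m$ of them.
\end{proof}

\subsection{Proofs of Theorems \ref{three}, \ref{four} and \ref{marked}}

Put $N=d^n$ and
\[F_n=f_2^{\circ n}\circ a_2-f_1^{\circ n}\circ a_1,\qquad u=\frac{\phi_2\circ a_2}{\phi_1\circ a_1}.\]
The Laurent series $u$ is nonconstant by Lemma~\ref{related}(b), and
\begin{equation}\label{Fn}
F_n\equiv(\phi_1\circ a_1)^N(u^N-1)\pmod{K[[1/x]]}.
\end{equation}
Hence $F_n\ne0$ for large $n$. Its degree and height are $O(N)$.

Let $\lambda$ satisfy \eqref{collide} with $n$ large, and let $\alpha$ be the common value. Put $F=K(\lambda)$, $\delta=[F:K]$ and $H=\hhat_1(a_1(\lambda))$. Since $F_n(\lambda)=0$, we have
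\begin{equation}\label{upper}
\delta\ll N,\qquad\delta H\ll N,\qquad h(\alpha)=NH+O(1).
\end{equation}
For an embedding $\sigma$ at $v$, put $G_\sigma=G_{1,v}(a_1(\sigma\lambda))$. Then
\begin{equation}\label{Gsigma}
\log^+|\sigma\alpha|_v=NG_\sigma+O_v(1),\qquad G_{i,v}(a_i(\sigma\lambda))=G_\sigma+O_v(1/N).
\end{equation}
We will choose $M=d^k$ with $N^{1/12}\le M\le N^{1/2}$. Largeness and types refer to the point $y$ with $y_i=f_i^{\circ(n-k)}(a_i(\lambda))$.

\begin{lemma}\label{few}
Fix a place $v$ and numbers $\epsilon,\kappa'>0$. For all sufficiently large $n$, and all $\lambda$ and $M$ as above, the embeddings at $v$ with $G_\sigma\ge\epsilon$ are large, and the union of their types has at most $\kappa'M^{s-1}$ elements.
\end{lemma}

\begin{proof}
These embeddings are large by \eqref{Gsigma}, since $N/M\to\infty$.

Suppose first that $v$ is archimedean. By \eqref{Gsigma}, the points $\sigma\lambda$ lie in
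\[\{x:G_i(x)\ge\epsilon/2\text{ and }|G_i(x)-G_1(x)|\le1\text{ for }i=1,2,3\}.\]
The closure of this set in the Riemann sphere contains $\infty$ only if $a_1,a_2,a_3$ have the same degree. So, for a large fixed $j$, we can cover the closure by finitely many closed discs, near each of which there are holomorphic functions $z_2,z_3$ with $\re z_i=G_i-G_1$ and
\[\exp(d^mz_i)=\frac{\phi_i\circ f_i^{\circ m}\circ a_i}{\phi_1\circ f_1^{\circ m}\circ a_1}\qquad\text{for all }m\ge j.\]
Fix one disc, and suppose that it contains $\sigma\lambda$. Taking $m=n$ gives integers $m_2,m_3$ with
\[z_i(\sigma\lambda)=2\pi\ii\,m_i/N+O(e^{-\epsilon N}).\]
Taking $m=n-k$ shows that $m_2,m_3$ are the first two coordinates of a representative of the type of $\sigma$.

We count the pairs $(m_2,m_3)$ that occur. If $z_2$ is constant, its real part is nonzero by Lemma~\ref{independent}(a), and no pair occurs for large $n$. Otherwise $z_2$ is locally a constant plus a power of a coordinate. So $\sigma\lambda$ lies within $e^{-cN}$ of one of finitely many compact analytic arcs on which $\re z_2=0$, for some $c>0$. If $\re z_3$ is not identically zero on the arc, then $\sigma\lambda$ is exponentially close to one of its finitely many zeros there, and $O(1)$ pairs occur. If it is identically zero, then Lemma~\ref{independent}(b) allows us to apply Lemma~\ref{BPlemma} to $(z_2,z_3)/(2\pi\ii)$, and $O(N^{1/13})$ pairs occur. The union of the types thus has $O(N^{1/13}M^{s-2})=o(M^{s-1})$ elements.

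Now let $v$ be finite. Fix $j$ with $d^j\epsilon>b_v+1$, and fix $t$ with $d\,2^{-t}<\kappa'/2$. Our embeddings are also large for the point $(f_i^{\circ j}(a_i(\lambda)))_i$, which satisfies \eqref{Yk} with $n-j$ in place of $k$. For that point, \eqref{zeta} provides a root of unity $\xi=\omega^{m_2}$ in the second coordinate, where $\omega$ has order $d^{n-j}$. By uniqueness, $\xi\in K_v(\sigma\lambda)$. Raising to the power $d^{n-j-k}$, we see that $m_2$ is the first coordinate of a representative of the type of $\sigma$ for $y$.

The vectors whose first coordinate is divisible by $p^t$ for some prime $p\mid d$ form at most a proportion $\kappa'/2$ of $(\Z/M)^{s-1}$. If $m_2$ has no such divisor, then $\xi$ has order at least $d^{n-j-t}$. The cyclotomic character of $K_v$ has open image in $\prod_{p\mid d}\Z_p^\times$, so in this case $[K_v(\sigma\lambda):K_v]\gg N$. As $\delta\ll N$, these embeddings induce only $O(1)$ places of $F$. Their types therefore have $O(M)=o(M^{s-1})$ elements in all.
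\end{proof}

\begin{proposition}\label{tozero}
Let $H_0>0$. If $n$ is sufficiently large, then every solution of \eqref{collide} satisfies $\hhat_1(a_1(\lambda))<H_0$.
\end{proposition}

\begin{proof}
By discarding polynomials we may assume that $s\le5$. Suppose that $H\ge H_0$ and that $n$ is large.

Take a finite set $S\supset S_0$ outside of which the $a_i$ have integral coefficients and unit leading coefficients. If the $a_i$ all have the same degree, write $u=\rho_2+cx^{-r}+\cdots$ with $c\ne0$ and $r\ge1$, and require also that $c$ be a unit outside $S$. For $v\notin S$ we have
\begin{equation}\label{good}
\log^+|\sigma\alpha|_v=N\deg(a_i)\log^+|\sigma\lambda|_v\qquad\text{for every }i.
\end{equation}

Fix $\epsilon>0$ with $\epsilon\sum_{v\in S}n_v\le H_0/4$. By \eqref{Gsigma}, the embeddings at $S$ with $G_\sigma<\epsilon$ contribute less than half of $h(\alpha)$. By Lemma~\ref{few}, the other embeddings at $S$ are large, and their types have at most $\kappa M^{s-1}/2$ elements in all. Outside $S$, every embedding that contributes to $h(\alpha)$ is large. So Proposition~\ref{main} applies provided that
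\begin{equation}\label{need}
\#\cZ'\le\kappa M^{s-1}/2,
\end{equation}
where $\cZ'$ is the union of the types of the large embeddings outside $S$. Let $\cP$ be the set of places $v\notin S$ at which there is a large embedding.

\smallskip\noindent{\bf Case I.} Suppose that $\cP$ is empty, or that there is a nontrivial relation $\prod_{i\ge2}\rho_i^{e_i}=1$. Let $M$ be the least power of $d$ that is at least $N^{1/12}$. For a large embedding at $v\in\cP$, the root of unity $\zeta_i$ is congruent to $\rho_i^{N/M}$. Since $v\nmid d$, it follows that $\prod\zeta_i^{e_i}=1$. Thus $\#\cZ'=O(M^{s-2})$, and \eqref{need} holds. Proposition~\ref{main} gives $h(\alpha)\ll M^6\ll N^{1/2}$, contradicting \eqref{upper}.

\smallskip\noindent{\bf Case II.} In the remaining case, the $a_i$ have the same degree by \eqref{good}, and so $s=5$ by hypothesis.

Let $v\in\cP$. Since $F_n$ has a nonintegral root at $v$, \eqref{Fn} shows that $\rho_2^N\equiv1$ modulo $v$. It then shows that the reduction of $F_n$ has degree exactly $N\deg a_1-r$, because $Nc\rho_2^{N-1}$ is a unit. So there are at most $r$ large embeddings at $v$. Largeness depends only on $\sigma\alpha$, and $\cP$ is not empty, so
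\[[F:K(y)]\le r.\]

Put $W=\delta H$, so that $H_0\le W\ll N$. A place $v\in\cP$ with residue field of order $q_v$ contributes $\gg\log q_v$ to $W$. Separating the places with $q_v\le N^{1/4}$ from the others, we get
\[\#\cP\ll N^{1/4}+W/\log N.\]
Let $M$ be the least power of $d$ with $M^3\ge C_1(N^{1/4}+W/\log N)$, where $C_1\geq1$ is a large constant. Then $N^{1/12}\le M\ll N^{1/3}$, and \eqref{need} holds because $\#\cZ'\le rM\,\#\cP$. The alternative $h(\alpha)\ll M$ in Proposition~\ref{main} contradicts \eqref{upper}. The other alternative gives
\[NW\ll M^6\ll N^{1/2}+W^2/(\log N)^2.\]
This is impossible for large $n$, since $H_0\le W\ll N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{marked}]
Each permitted $n$ contributes finitely many $\lambda$. An infinite sequence of distinct solutions would therefore have $n\to\infty$. Proposition~\ref{tozero} gives $\hhat_1(a_1(\lambda))\to0$, and then also
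\[\hhat_2(a_2(\lambda))=\hhat_1(a_1(\lambda))+O(d^{-n})\to0.\]
By Proposition~\ref{known}(a), the pairs $(f_1,a_1)$ and $(f_2,a_2)$ are related, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{three} and \ref{four}]
By Lemma~\ref{related}(a), Theorem~\ref{marked} applies with $s=3$ and $a_i=f_i^{\circ e_i}$, for any fixed $e_i\ge0$. Here every $\rho_i$ equals $1$, and \eqref{collide} holds identically for no $n\ge1$. Taking all $e_i=0$ gives Theorem~\ref{three}.

For Theorem~\ref{four}, suppose that there is an infinite sequence of distinct solutions. After passing to a subsequence and renumbering, we have $n_1\le\dots\le n_4$. By the preceding paragraph, each value of $n_3-n_1$ occurs finitely often, so $n_3-n_1\to\infty$. For $i=3,4$ we have
\[d^{n_i}\hhat_i(\lambda)=d^{n_1}\hhat_1(\lambda)+O(1)=d^{n_1}\bigl(\hhat_i(\lambda)+O(1)\bigr),\]
and so $\hhat_i(\lambda)\to0$. By Proposition~\ref{known}(a), the pairs $(f_3,x)$ and $(f_4,x)$ are related, contrary to Lemma~\ref{related}(a).
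\end{proof}

\section{Proof of Theorem \ref{divides}}\label{mult}

We use a theorem of Arnold, in the form given by Seigal and Yakovenko \cite{SY}. If $\Phi$ is a germ of a biholomorphism fixing a point of $\C^2$, and $X,Y$ are germs of curves at that point, then the intersection multiplicities of $\Phi^{\circ m}(X)$ and $Y$ that are finite are bounded independently of $m$.

\begin{proof}[Proof of Theorem \ref{divides}]
By Theorem~\ref{three}, it suffices to bound the multiplicity of a single root $\lambda$, and we may assume that $\lambda$ occurs for infinitely many $n$. By Proposition~\ref{known}(b) and Lemma~\ref{related}(a), the common values $f_i^{\circ n}(\lambda)$ form a finite set. Hence $\lambda$ is preperiodic for each $f_i$.

Let $r$ be a common period. It is enough to treat one progression $n=n_0+rm$, where $\beta=f_i^{\circ n_0}(\lambda)$ is independent of $i$ and fixed by each $f_i^{\circ r}$. The greatest common divisor is symmetric in the three polynomials, so we may assume that $\beta$ is not in a ramified cycle of $f_1$. We bound the order of $f_1^{\circ n}-f_2^{\circ n}$ at $\lambda$, which is finite by Lemma~\ref{related}(a).

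The order of $f_1^{\circ n}-\beta$ at $\lambda$ does not depend on $m$. If $\beta$ is in a ramified cycle of $f_2$, then the order of $f_2^{\circ n}-\beta$ tends to infinity, and the bound follows. Otherwise $\Phi=(f_1^{\circ r},f_2^{\circ r})$ is locally invertible at $(\beta,\beta)$. We apply Arnold's theorem to the diagonal and to the germ parametrized by $(f_1^{\circ n_0},f_2^{\circ n_0})$ near $\lambda$.
\end{proof}

\section{Further directions}\label{further}

The postcritical hypothesis is essential to our argument in Proposition~\ref{grid}. Elsewhere it serves only to exclude power maps and Chebyshev polynomials. The monic hypothesis is more serious. For general leading coefficients, the branches at infinity of the curve \eqref{Yk} are indexed by $d^k$-th roots of monomials in those coefficients. They can then form a single Galois orbit, and Runge's method gives nothing.

\begin{question}
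Let $f_1,f_2,f_3\in\C(x)$ have degrees at least two and pairwise different sets of preperiodic points. Are there only finitely many $\lambda$ such that $f_1^{\circ n}(\lambda)=f_2^{\circ n}(\lambda)=f_3^{\circ n}(\lambda)$ for some $n\ge1$?
\end{question}

The condition on the $\rho_i$ in Theorem~\ref{marked} is used only at primes that divide all the numbers $\rho_i^{d^n}-1$. Thus the greatest common divisors of \cite{BCZ} reappear as the possible denominators of $\lambda$.

\begin{question}
Does Theorem~\ref{marked} hold for $s=3$ and $s=4$ with no condition on the leading coefficients?
\end{question}

Finally, Hsia and Tucker also asked about the integers $\gcd(f^{\circ n}(a),g^{\circ n}(b))$. Huang \cite{Huang} bounded these under Vojta's conjecture, proofs of which have recently been announced for points of bounded degree (see \cite{Levin}). The problems considered here involve points of unbounded degree, and we have not used those announcements. A sufficiently uniform version of Vojta's inequality would be one natural route to a form of Theorem~\ref{degree} for two rational functions.

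\end{document}
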